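\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\qed{\quad \rule{1.5ex}{1.5ex} \bigskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\n}{\vec n}

\begin{document}
\title{The whole Hermite-Pad\'e table for Macdonald functions and
ultra-exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recurrence relation of Van Assche and Yakubovich for two Macdonald
weights, and its extension to $r$ weights, concern the diagonal of the
Hermite-Pad\'e table. We treat the whole table, for every $r$. We give the
polynomials, a Rodrigues formula and the recurrence coefficients at every
multi-index, prove that the weights form a Nikishin system, and find the
asymptotic behavior of the recurrence coefficients in every direction. Along
a lattice half-line the coefficients are eventually rational functions of the
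degree if and only if the half-line is parallel to the diagonal.
\end{abstract}

\section{Macdonald functions and ultra-exponential weights}

Let $r\ge2$ and $a_1\ge a_2\ge\cdots\ge a_r>0$, and extend the parameters by
$a_{j+r}=a_j+1$. Our weights are the Meijer $G$-functions
$w_j(x)=G^{r,0}_{0,r}(x\,|\,a_j-1,\ldots,a_{j+r-1}-1)$, $j\ge1$, whose moments
are
\begin{equation} \label{eq:moments}
 \int_0^\infty x^s w_j(x)\,dx=M(s)\prod_{l<j}(s+a_l),\qquad
 M(s)=\prod_{l=1}^r\Gamma(s+a_l).
\end{equation}
The choice $r=2$, $a_1=\alpha+\nu+1$, $a_2=\alpha+1$, with $\alpha>-1$ and
$\nu\ge0$, gives the Macdonald weights $w_1=x^\alpha\rho_\nu$ and
$w_2=x^\alpha\rho_{\nu+1}$, where $\rho_\nu(x)=2x^{\nu/2}K_\nu(2\sqrt x)$.
A comparison of Mellin transforms shows that
\begin{equation} \label{eq:ode}
 xw_j'=(a_j-1)w_j-w_{j+1},\qquad w_{j+r}=xw_j .
\end{equation}
Hence each $w_j$ continues to the Riemann surface of the logarithm, where it
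is a finite sum of terms $z^{a_i-1}(\log z)^l$ times an entire function. At
infinity
\begin{equation} \label{eq:winf}
 w_j(z)=Cz^{\theta+j/r}e^{-rz^{1/r}}\,[1+O(z^{-1/r})],\qquad |\arg z|\le r\pi,
\end{equation}
locally uniformly in the parameters, with $C>0$ and $\theta\in\mathbb R$
independent of $j$ (see Luke \cite[\S5.7]{luke}).

Prudnikov \cite{open} asked for the orthogonal polynomials of such
ultra-exponential weights. Van Assche and Yakubovich \cite{vay} turned to
multiple orthogonality for $r=2$. On the step-line they found a Rodrigues
formula and a recurrence relation whose coefficients are polynomials in the
degree. Kuijlaars and Zhang \cite{kz} did this for every $r$; their weights
differ from ours by a triangular transformation, which does not affect
nonincreasing multi-indices. Other hypergeometric weights were studied by
Sokal \cite{sokal}, Lima \cite{lima}, Wolfs \cite{wolfs} and Ma\~nas
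\cite{manas}, with multi-indices whose components differ by at most one. Away
from the diagonal there are Yakubovich's determinantal formulas for
Prudnikov's polynomials \cite{yak}, and, for $r=2$, an algorithm of Filipuk,
Haneczok and Van Assche \cite{fhv}, who remark that they could not find
explicit expressions for its output.

Here we drop every restriction on the multi-index. Theorems \ref{thm:poly} and
\ref{thm:rec} give exact formulas. Theorem \ref{thm:nik} extends to all $r$
the formula of Ismail \cite{ismail} behind the Nikishin property for $r=2$.
The main result is Theorem \ref{thm:asym}, which gives the limits of the
scaled recurrence coefficients in all directions. Theorem \ref{thm:rational}
then determines the directions in which rational formulas like those of
\cite{vay} exist.

\section{Multiple orthogonal polynomials and a Rodrigues formula}

Let $\n=(n_1,\ldots,n_r)\in\mathbb N^r$, where $0\in\mathbb N$, and
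$N=n_1+\cdots+n_r$. By (\ref{eq:ode}), the functions $x^lw_j$ with
$1\le j\le r$ and $0\le l<n_j$ are the $w_k$ with $k$ in
\[ J(\n)=\{j+rl:\ 1\le j\le r,\ 0\le l<n_j\}=\{k_1>k_2>\cdots>k_N\}. \]
The {\it type 2 polynomial} $P_{\n}$ is monic of degree $N$ and orthogonal to
these functions on $(0,\infty)$. For $N\ge1$, the {\it type 1 function}
$Q_{\n}$ is the linear combination of them with
$\int_0^\infty x^lQ_{\n}\,dx=\delta_{l,N-1}$ for $0\le l<N$.

It was used in \cite{kz} that (\ref{eq:moments}) is $M(s)$ times a polynomial.
These polynomials form a Newton basis, and this brings in the factorial Schur
function of the partition $\lambda_i=k_i-(N+1-i)$:
\begin{equation} \label{eq:schur}
 S_{\n}(x_1,\ldots,x_N)
 =\frac{\det\bigl[\prod_{l<k_j}(x_i+a_l)\bigr]_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)}
 =\sum_T\prod_{(i,j)\in\lambda}\bigl(x_{T(i,j)}+a_{T(i,j)+j-i}\bigr).
\end{equation}
The sum runs over the semistandard tableaux of shape $\lambda$ with entries in
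$\{1,\ldots,N\}$. For the second equality see I.~G. Macdonald
\cite[6th variation]{macd}. We put $\tau_{\n}=S_{\n}(0,1,\ldots,N-1)$, which
is positive by (\ref{eq:schur}). A hat marks an omitted argument.

\begin{theorem} \label{thm:poly}
For every $\n$, both $P_{\n}$ and $Q_{\n}$ exist and are unique. With
$\Theta f=-(xf)'$ they are
\begin{eqnarray}
 P_{\n}(x)&=&\sum_{i=0}^N(-1)^{N-i}\binom Ni\frac{M(N)}{M(i)}\,
   \frac{S_{\n}(0,\ldots,\widehat{i},\ldots,N)}{\tau_{\n}}\,x^i, \label{eq:P}\\
 Q_{\n}(x)&=&\frac{(-1)^{N-1}}{(N-1)!\,M(N-1)\,\tau_{\n}}\,
   \frac{d^{N-1}}{dx^{N-1}}\Bigl[x^{N-1}S_{\n}(0,\ldots,N-2,\Theta)\,w_1\Bigr].
   \qquad \label{eq:Q}
\end{eqnarray}
\end{theorem}
On the step-line $J(\n)=\{1,\ldots,N\}$, so $S_{\n}=1$ and we recover the
formulas of \cite{vay,kz}. For the Macdonald weights and $\n=(n+2,n)$ the
partition is a single box, and the last fraction in (\ref{eq:P}) is
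\[ 1+\frac{N-i}{(n+1)(3n+2\alpha+\nu+3)}. \]
Prudnikov's case $\n=(N,0,\ldots,0)$ has $\lambda_i=(r-1)(N-i)$. That its
Hankel determinants have positive coefficients was shown with lattice paths by
P\'etr\'eolle, Sokal and Zhu \cite{psz}.

{\bf Proof:}
From (\ref{eq:moments}) and (\ref{eq:schur}),
\[ \det\Bigl[\int_0^\infty x^{s_i}w_{k_j}\,dx\Bigr]_{i,j=1}^N
  =S_{\n}(s_1,\ldots,s_N)\prod_iM(s_i)\prod_{i<j}(s_i-s_j). \]
This is not zero at $(0,\ldots,N-1)$, which gives existence and uniqueness.
Cramer's rule gives (\ref{eq:P}), and also
\begin{equation} \label{eq:QM}
 \int_0^\infty x^sQ_{\n}(x)\,dx=\binom{s}{N-1}\frac{M(s)}{M(N-1)}\,
 \frac{S_{\n}(0,\ldots,N-2,s)}{\tau_{\n}} .
\end{equation}
The operator $\Theta$ multiplies $\int x^sf\,dx$ by $s$, and
$f\mapsto(x^lf)^{(l)}$ multiplies it by $(-1)^l\,l!\binom sl$. So the two
sides of (\ref{eq:Q}) have the same Mellin transform. \qed

\section{Recurrence relation}

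Let $j_1,\ldots,j_q$ be the indices $j$ with $n_j\ge1$, in any order, and let
$j_0\in\{1,\ldots,r\}$ be arbitrary. Put $\n(-1)=\n+\vec e_{j_0}$ and
$\n(k)=\n-\vec e_{j_1}-\cdots-\vec e_{j_k}$ for $0\le k\le q$, where the
$\vec e_j$ are the unit vectors.

\begin{theorem} \label{thm:rec}
For every $\n$ we have
\begin{equation} \label{eq:rec}
 xP_{\n}(x)=P_{\n(-1)}(x)+\sum_{k=0}^q\gamma_kP_{\n(k)}(x),
\end{equation}
where (a term with $i=-1$ is to be omitted)
\begin{multline} \label{eq:gamma}
 \gamma_k=\frac{M(N)}{M(N-k)}\sum_{i=N-k-1}^N(-1)^{N-i}\binom Ni\binom{i+1}{N-k}
 \prod_{l=1}^r(i+a_l)\\
 \times\frac{S_{\n}(0,\ldots,\widehat i,\ldots,N)}{\tau_{\n}}\,
 \frac{S_{\n(k-1)}(0,\ldots,N-k-1,i+1)}{\tau_{\n(k-1)}} .
\end{multline}
\end{theorem}
Along the step-line the second line equals one, and (\ref{eq:gamma}) becomes
\cite[Theorem 4]{vay} for $r=2$ and the formula of \cite[\S4]{kz} for general
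$r$.

{\bf Proof:}
The polynomials of degree at most $N$ that are orthogonal to all $w_k$,
$k\in J(\n(q))$, form a space of dimension $q+1$, with basis
$P_{\n(0)},\ldots,P_{\n(q)}$. It contains $xP_{\n}-P_{\n(-1)}$, which proves
(\ref{eq:rec}). The integral $\int P_{\n(l)}Q_{\n(k-1)}\,dx$ vanishes for
$l<k$ by type 2 orthogonality, and equals $\delta_{l,k}$ for $l\ge k$ by type
1 orthogonality. Hence $\gamma_k=\int xP_{\n}Q_{\n(k-1)}\,dx$. Now insert
(\ref{eq:P}) and (\ref{eq:QM}). \qed

\section{The Nikishin property}

Let $\Omega=\mathbb C\setminus(-\infty,0]$. For $I\subset\{1,\ldots,r\}$ with
$k$ elements define
\[ \psi_I(z)=(2\pi\ii)^{-k(k-1)/2}
 \det\bigl[w_j\bigl(ze^{(2l-k-1)\pi\ii}\bigr)\bigr]_{j\in I,\ 1\le l\le k}, \]
with rows in increasing order, and $\psi_\emptyset=1$. These functions are
real on $(0,\infty)$. The use of determinants of rotated solutions, and of the
quadratic identity (\ref{eq:dj}) below, is borrowed from Dorey, Dunning and
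Tateo \cite{ddt}. We write $Ki$ for $K\cup\{i\}$.

\begin{theorem} \label{thm:nik}
Every $\psi_I$ is positive on $(0,\infty)$ and has no zeros in
$|\arg z|\le\pi$. If $i\ne j$ are not in $K$, then $f=\psi_{Kj}/\psi_{Ki}$
behaves in this sector like $cz^{(j-i)/r}$ at infinity and like $c'(\log z)^l$,
$l\in\mathbb Z$, at the origin, and
\begin{equation} \label{eq:im}
 \Im f(te^{\pi\ii})=\pi\,\mathrm{sgn}(j-i)\,
 \frac{\psi_K(t)\psi_{Kij}(t)}{|\psi_{Ki}(te^{\pi\ii})|^2},\qquad t>0.
\end{equation}
\end{theorem}
By Cauchy's theorem it follows that for $j<i$
\[ \frac{\psi_{Kj}(z)}{\psi_{Ki}(z)}=\int_0^\infty
 \frac{\psi_K(t)\psi_{Kij}(t)}{|\psi_{Ki}(te^{\pi\ii})|^2}\,\frac{dt}{z+t}. \]
For $r=2$ this is Ismail's formula. Taking $K=\{i+1,\ldots,r\}$ for
$i=r,\ldots,2$ shows that $(w_r,\ldots,w_1)$ is a Nikishin system. As in
\cite{vay}, the generating measures need not have finite moments.

{\bf Proof:}
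Let $|I|=k$. From (\ref{eq:winf}) and the Vandermonde determinant,
\begin{equation} \label{eq:psiinf}
 \psi_I(z)=C_I\,z^{k\theta+\sum_{j\in I}j/r}
 \exp\Bigl(-r\frac{\sin(k\pi/r)}{\sin(\pi/r)}z^{1/r}\Bigr)[1+O(z^{-1/r})]
\end{equation}
for $|\arg z|\le(r-k+1)\pi$, where
$C_I=C^k\prod_{i<j\in I}\pi^{-1}\sin((j-i)\pi/r)>0$. Differentiation of the
rows gives
\begin{equation} \label{eq:psiode}
 z\psi_I'=d_I\psi_I-\sum_{I'}\epsilon_{I,I'}\psi_{I'},\qquad
 d_I=\sum_{j\in I}(a_j-1).
\end{equation}
Here $I'$ arises from $I$ by replacing some $j<r$ by $j+1\notin I$, with
$\epsilon_{I,I'}=1$, or by replacing $r$ by $1\notin I$, with
$\epsilon_{I,I'}=z$. In the latter case the sign $(-1)^{k+1}$ from the
rotations cancels the sign from reordering the rows. If all $\psi_I$ with
$|I|=k$ are positive on $(x_0,\infty)$, where $x_0>0$, then the
$x^{-d_I}\psi_I$ are nonincreasing there, hence positive at $x_0$. With
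(\ref{eq:psiinf}) this proves positivity on $(0,\infty)$. For $k=r$ we have
$\psi_I=C_Iz^{d_I}$, so from now on $1\le k<r$.

At the origin $\psi_I\sim c\,z^{\delta_I}(\log z)^l$ in every sector, with
$\delta_I$ real, and $x\psi_I'/\psi_I\to\delta_I$. Positivity and
(\ref{eq:psiode}) give $\delta_I\le d_I$, and $\delta_I\le\delta_{I'}$ when
$\epsilon_{I,I'}=1$. Thus $\delta_I\le d:=d_{I^*}$, where
$I^*=\{r-k+1,\ldots,r\}$. The coefficient matrix of (\ref{eq:psiode}) at $z=0$
is triangular with eigenvalues $d_I\ge d$, so also $\delta_I\ge d$. Hence
\begin{equation} \label{eq:psi0}
 \delta_I=(a_{r-k+1}-1)+\cdots+(a_r-1),
\end{equation}
and $f$ behaves as stated at $0$ and $\infty$.

For $i<j$ the Desnanot--Jacobi identity, applied to the rows $i,j$ and the
first and last columns of $\psi_{Kij}$, reads
\begin{equation} \label{eq:dj}
 \psi_{Ki}(te^{-\pi\ii})\psi_{Kj}(te^{\pi\ii})
 -\psi_{Ki}(te^{\pi\ii})\psi_{Kj}(te^{-\pi\ii})=2\pi\ii\,\psi_K(t)\psi_{Kij}(t).
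\end{equation}
This excludes zeros on $\arg z=\pm\pi$ and proves (\ref{eq:im}). For $i<j$ we
now see that $f$ omits $(-\infty,0]$ on the boundary of a large half-annulus
$\{1/R<|z|<R,\ \Im z>0\}$. By the argument principle, all $\psi_I$ with
$|I|=k$ have the same finite number $Z$ of zeros in the upper half-plane.

Let the parameters vary in the cone $a_1>\cdots>a_r>0$. There $d_I>d$ for
$I\ne I^*$. By Gronwall's inequality the functions $z^{-d}\psi_I$ are then
bounded for $|z|\le1$, $|\arg z|\le\pi$, locally uniformly in the parameters.
Equation (\ref{eq:psiode}) for $I^*$ has a single term in the sum, with
$\epsilon=z$. So $z^{-d}\psi_{I^*}(z)=c+O(z)$ locally uniformly, with
$c\ge\psi_{I^*}(1)>0$. Zeros of $\psi_{I^*}$ therefore cannot enter the upper
half-plane through $0$, through $\infty$ or through the real axis, and $Z$ is
constant on the cone. For $a_j=1+(r-j)/r$, Gauss's multiplication formula
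gives $w_1=Ce^{-rz^{1/r}}$, and $w_j/w_1$ is a polynomial of degree $j-1$ in
$z^{1/r}$. Then $\psi_{\{1,\ldots,k\}}$ is a power of $z$ times an
exponential, so $Z=0$. Hurwitz's theorem extends this to
$a_1\ge\cdots\ge a_r>0$. \qed

\section{Functions of the second kind}

We adapt a standard construction for Nikishin systems (see Gonchar, Rakhmanov
and Sorokin \cite{grs}) to our unbounded, touching supports and to an
arbitrary $\n$. Order $1,\ldots,r$ as $i_1,\ldots,i_r$ so that the numbers
$\ell_k=i_k+rn_{i_k}$ decrease. Put $\ell_0=\infty$, $m_k=n_{i_k}$,
$N_k=m_k+\cdots+m_r$ and $I_k=\{i_1,\ldots,i_k\}$. Then
$m_1\ge\cdots\ge m_r$. Define
\[ v_{1,j}=w_j,\qquad v_{k+1,j}(z)=
 \frac{\psi_{I_{k-1}}(z)\,\psi_{I_kj}(z)}
 {\psi_{I_k}(ze^{\pi\ii})\,\psi_{I_k}(ze^{-\pi\ii})}\quad(j\notin I_k),
 \qquad \sigma_k=v_{k,i_k}. \]
These functions are positive on $(0,\infty)$. By (\ref{eq:psiinf}) and
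(\ref{eq:psi0}) we have, for $|\arg z|\le\pi$,
\begin{equation} \label{eq:v}
 v_{k+1,j}\sim c\,z^{(j-i_k)/r}\ \ (z\to\infty),\qquad
 v_{k+1,j}\sim c'z^{a_{r-k}-a_{r-k+1}}(\log z)^l\ \ (z\to0).
\end{equation}
For a real polynomial $P\ne0$ orthogonal to all $w_k$, $k\in J(\n)$, put
\[ \Psi_0=P,\qquad
 \Psi_k(z)=\int_0^\infty\frac{\Psi_{k-1}(x)\sigma_k(x)}{z+x}\,dx,
 \qquad z\in\Omega,\quad 1\le k\le r. \]

\begin{lemma} \label{lem:orth}
These integrals converge. If $j\notin I_{k-1}$, $l\ge0$ and
$j+rl<\ell_{k-1}$, then
\[ \int_0^\infty x^l\Psi_{k-1}v_{k,j}\,dx=\pm\int_0^\infty x^lPw_j\,dx, \]
and for some $\varepsilon>0$ the left integrand is $O(x^{-1+\varepsilon})$ at
$0$ and $O(x^{-1-\varepsilon})$ at $\infty$.
\end{lemma}

{\bf Proof:}
The case $k=1$ is clear. Assume the statement for $k$. Then
$\Psi_{k-1}\sigma_k$ is orthogonal to polynomials of degree less than $m_k$,
and $x^{m_k}\Psi_{k-1}\sigma_k$ is integrable. So $\Psi_k(x)$ is
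$O(x^{-m_k-1})$ at $\infty$ and $O(x^{-1+\varepsilon})$ at $0$, and
(\ref{eq:v}) gives the bounds for $k+1$. Let $j\notin I_k$, $j+rl<\ell_k$ and
$f=v_{k,j}/\sigma_k=\psi_{I_{k-1}j}/\psi_{I_k}$. By Theorem \ref{thm:nik} we
can apply Cauchy's formula in $\Omega$ to $z^lf(z)/(1-z)^{m_k}$, which gives
\[ x^lf(x)=V(x)\pm\int_0^\infty\Bigl(\frac{1-x}{1+t}\Bigr)^{m_k}
 \frac{t^lv_{k+1,j}(t)}{x+t}\,dt \]
with a polynomial $V$ of degree less than $m_k$. Integrate against
$\Psi_{k-1}\sigma_k$; the bounds justify Fubini's theorem. By orthogonality
$V$ drops out and the factor in parentheses may be replaced by one. What
remains is $\pm\int t^l\Psi_kv_{k+1,j}\,dt$. \qed

We use this for $P=P_{\n}$ and for $\widetilde P=P_{\n+\vec e_j}$, where
$j=i_\kappa$. Objects belonging to $\widetilde P$ carry a tilde. The ordering
and the $\sigma_k$ are always those of $\n$. Put $\widetilde N_k=N_k+1$ for
$k\le\kappa$ and $\widetilde N_k=N_k$ otherwise.

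\begin{lemma} \label{lem:zeros}
For $1\le k\le r+1$ the function $\Psi_{k-1}$ has exactly $N_k$ zeros in
$\Omega$, all positive and simple. Let $R_k$ be the monic polynomial with
these zeros, let $R_0=G_0=1$, and for $1\le k\le r$ let
\begin{equation} \label{eq:W}
 W_k(x)=\frac{\sigma_k(x)G_{k-1}(x)}{|R_{k-1}(-x)R_{k+1}(-x)|},\qquad
 G_k(z)=\int_0^\infty\frac{R_k^2(x)W_k(x)}{z+x}\,dx .
\end{equation}
Then $R_k$ is orthogonal to lower degrees with respect to $W_k$, we have
$R_k^2W_k=O(x^{-\varepsilon})$ at infinity, and
\begin{equation} \label{eq:Psi}
 \Psi_k(z)=\pm R_{k+1}(z)G_k(z)/R_k(-z).
\end{equation}
The same holds with tildes, and the zeros of $R_k$ and $\widetilde R_k$
interlace.
\end{lemma}

{\bf Proof:}
First let $P$ be as in Lemma \ref{lem:orth}. By Stieltjes inversion no
$\Psi_k$ vanishes identically. Let $V$ be a real polynomial whose zeros, with
multiplicities, are among those of $\Psi_k$ in $\Omega$. Partial fractions
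give
\begin{equation} \label{eq:varying}
 \int_0^\infty x^l\,\frac{\Psi_{k-1}(x)\sigma_k(x)}{V(-x)}\,dx=0,
 \qquad 0\le l<m_k+\deg V .
\end{equation}
So $\Psi_{k-1}$ has at least $m_k+\deg V$ sign changes on $(0,\infty)$.
Induction in both directions shows that $\Psi_{k-1}$ has at least $N_k$ sign
changes, and at most $N_k+\deg P-N$ zeros in $\Omega$. This counts the zeros
for $P_{\n}$. For $\widetilde P$, Lemma \ref{lem:orth} lets us replace
$m_\kappa$ by $m_\kappa+1$ in (\ref{eq:varying}), and the same argument
applies. For any nontrivial real combination of $P_{\n}$ and $\widetilde P$
the two bounds differ by at most one, which excludes multiple positive zeros.
So the Wronskian of $\Psi_{k-1}$ and $\widetilde\Psi_{k-1}$ has no positive
zeros, and interlacing follows.

Suppose (\ref{eq:Psi}) holds for $k-1$, so that
$R_kW_k=\pm\Psi_{k-1}\sigma_k/R_{k+1}(-x)$. The orthogonality is
(\ref{eq:varying}) with $V=R_{k+1}$, and the decay follows from Lemma
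\ref{lem:orth}. Also by (\ref{eq:varying}), $\Psi_{k-1}\sigma_k$ is orthogonal
to
\[ \frac1{x+z}\Bigl(\frac{R_k(x)}{R_{k+1}(-x)}-\frac{R_k(-z)}{R_{k+1}(z)}\Bigr), \]
and this is (\ref{eq:Psi}) for $k$. \qed

\section{Asymptotic behavior}

Let $\mathbb E$ be the expectation for the Dirichlet distribution on the
simplex $Y_j\ge0$, $Y_1+\cdots+Y_r=1$, with density proportional to
$\prod_jY_j^{1/r-1}$. Let $h_k$ be the complete homogeneous symmetric
polynomial of degree $k$.

\begin{theorem} \label{thm:asym}
Let $N\to\infty$ and $n_j/N\to t_j\ge0$ for $1\le j\le r$. There is a unique
nonzero $(p_1,\ldots,p_r)\in[0,\infty)^r$ such that
\begin{equation} \label{eq:tp}
 t_j=\mathbb E\bigl[p_jY_j\,(p_1Y_1+\cdots+p_rY_r)^{1/r-1}\bigr],
 \qquad 1\le j\le r .
\end{equation}
Let $u(z)=z+O(1)$ be the branch at infinity of the solution of
\begin{equation} \label{eq:zu}
 z=\frac{u^{r+1}}{(u-p_1)\cdots(u-p_r)} .
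\end{equation}
Then, locally uniformly in $\mathbb C\setminus[0,\infty)$,
\begin{equation} \label{eq:ratio}
 \frac{P_{\n+\vec e_j}(N^rz)}{N^rP_{\n}(N^rz)}\to u(z)-p_j .
\end{equation}
If $j_0,\ldots,j_q$ are fixed along the sequence, the coefficients in
(\ref{eq:rec}) satisfy
\begin{equation} \label{eq:limit}
 \frac{\gamma_k}{N^{r(k+1)}}\to h_{k+1}(p_{j_k},p_{j_{k+1}},\ldots,p_{j_q}),
 \qquad 0\le k\le q .
\end{equation}
\end{theorem}
For the Macdonald weights, (\ref{eq:tp}) consists of complete elliptic
integrals:
\[ (t_1,t_2)=\frac2\pi\int_0^{\pi/2}
 \frac{(p_1\cos^2\varphi,\ p_2\sin^2\varphi)}
 {\sqrt{p_1\cos^2\varphi+p_2\sin^2\varphi}}\,d\varphi . \]
In $xP_{n,m}=P_{n+1,m}+bP_{n,m}+cP_{n,m-1}+dP_{n-1,m-1}$ we then have
\[ b/N^2\to2p_1+p_2,\qquad c/N^4\to p_1^2+p_1p_2+p_2^2,\qquad d/N^6\to p_1^3 . \]
On the diagonal $p_1=p_2=1$, and we find the constants $3,3,1$ of \cite{vay};
for general $r$ we find the constants $\binom{r+1}{k+1}$ of \cite{kz}. On the
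axis $m=0$ we get $p_1=\pi^2/4$, in agreement with Freud's conjecture, proved
by Lubinsky, Mhaskar and Saff \cite{lms}.

For Nikishin systems on disjoint compact intervals and multi-indices near the
diagonal, ratio asymptotics were described on a Riemann surface of genus zero
by Aptekarev, L\'opez Lagomasino and Rocha \cite{alr}. We use such a surface
too. To glue its sheets we use the identity (\ref{eq:ladder}), which comes
from the theory of ladder operators \cite{ci}.

We will need the following fact several times.
\begin{quote}
$(\ast)$ If $f$ is analytic for $|z-x_0|\le2\varepsilon$, with $x_0$ real, and
$|f|\le C|\Im z|^{-c}$ there, then $|f|\le C'\varepsilon^{-c}$ for
$|z-x_0|\le\varepsilon$, where $C'$ depends only on $C$ and $c\in\mathbb N$.
\end{quote}
It is the maximum principle for $f(z)((z-x_0)^2-4\varepsilon^2)^c$.

\medskip
{\bf Proof:}
In (\ref{eq:tp}), $p_j=0$ exactly when $t_j=0$. In the remaining variables
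$\log p_j$, the right side is the gradient of
$r\,\mathbb E(\sum p_jY_j)^{1/r}$, which is strictly convex. So there is at
most one solution. It therefore suffices to show that every sequence has a
subsequence along which (\ref{eq:ratio}) holds with some solution of
(\ref{eq:tp}). We pass to subsequences without further mention.

We may suppose that the ordering $i_1,\ldots,i_r$ is fixed. In Steps 1--4 we
write $t_k,p_k$ for $t_{i_k},p_{i_k}$. Thus $t_1\ge\cdots\ge t_\varrho>0$ and
$t_k=0$ for $k>\varrho$, for some $\varrho\le r$. Put $T_k=t_k+\cdots+t_r$. In
all functions of Section 5 we replace $z$ by $N^rz$ and keep their names.

Let $\mu_k$ be the vague limit on $[0,\infty)$ of $1/N$ times the zero
counting measure of $R_k$. By interlacing, $\widetilde R_k$ gives the same
limit, and Steps 1 and 2 hold equally with tildes. Put
\[ D=\frac zN\frac d{dz},\qquad H_k(z)=\int\frac{z\,d\mu_k(x)}{z+x},\qquad
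 U_k=\delta_{k,1}z^{1/r}+H_{k-1}+H_{k+1}, \]
with $H_0=H_{r+1}=0$. We have $|xG_k'/G_k|\le1$ for $x>0$. Since
$|\arg G_k|<\pi$, we also have
$|G_k'/G_k|\le C/\mathrm{dist}(z,(-\infty,0])$. Hence (\ref{eq:winf}),
(\ref{eq:v}) and (\ref{eq:W}) show that $U_{k,N}=-DW_k/W_k$ has two
properties. It tends to $U_k$ locally uniformly in $\Omega$. On $(0,\infty)$
it differs by $O(1/N)$, uniformly, from a nonnegative nondecreasing function.

\medskip
{\it Step 1: no mass escapes to infinity.}
Fix $x_0,\delta>0$, and let $n\le\deg R_k$ satisfy
$2n/N+2\delta\le U_k(x_0)$. The $n$ smallest zeros of $R_k$ do not exceed the
largest zero of the $n$th orthogonal polynomial for $W_k$. That zero is the
maximum of $\int xV^2W_k/\int V^2W_k$ over $\deg V<n$. For large $N$ we have
$W_k\ge cW_k(x_0)$ on $[x_0/2,x_0]$, and for $x\ge x_0$
\[ W_k(x)\le W_k(x_0)\Bigl(\frac x{x_0}\Bigr)^{-2n-\delta N},\qquad
 V(x)^2\le\Bigl(\frac{Cx}{x_0}\Bigr)^{2n}\frac1{x_0}\int_{x_0/2}^{x_0}V^2 . \]
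Splitting the integral at $\Lambda x_0$, where $\Lambda>1$, we find that these
$n$ zeros are at most
\begin{equation} \label{eq:bound}
 x_0\bigl(\Lambda+c^{-1}C^{2n}\Lambda^{2-\delta N}\bigr).
\end{equation}
This is bounded if $\Lambda$ is large enough. Since $U_1(\infty)=\infty$, all
zeros of $R_1$ are bounded.

Let $L_k=T_k-\mu_k([0,\infty))\ge0$, so that $L_1=L_{r+1}=0$. For
$2\le k\le r$,
\[ U_k(\infty)=2T_k+(t_{k-1}-t_k)-L_{k-1}-L_{k+1}. \]
If $L_k>0$, the bound (\ref{eq:bound}) forces $U_k(\infty)\le2(T_k-L_k)$. So
$2L_k\le L_{k-1}+L_{k+1}$ in all cases, and every $L_k$ is zero. It follows
that the zeros of $R_k$ are bounded whenever $t_{k-1}>t_k$.

By (\ref{eq:schur}) and (\ref{eq:P}),
$|P_{\n}(0)|\ge M(N)/M(0)\ge c^NN^{rN}$. The zeros of $R_1$ are thus bounded
and have product at least $c^N$, so $\mu_1(\{0\})=0$.

\medskip
{\it Step 2: each support is an interval starting at $0$.}
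Let $1\le k\le\varrho$, and assume by induction that $\mu_1,\ldots,\mu_k$ have
no mass at $0$. Then $U_k'>0$ on $(0,\infty)$. On each compact subset of
$\Omega$ the function $\sigma_k$ is analytic and zero-free for large $N$. Put
\[ \phi(z)=\Psi_{k-1}(z),\quad \phi^*(z)=\frac{\Psi_k(-z)}{\sigma_k(z)},\quad
 g_N(z)=\frac{G_k(-z)}{G_k(1)}=\int\frac{1+x}{x-z}\,d\varpi_N(x), \]
where $\varpi_N$ is a probability measure. Let $g=\lim g_N$. The argument of
the integrand varies in an interval of length $|\pi-\arg z|$, so
\begin{equation} \label{eq:glow}
 |g_N(z)|\ge\frac{\sin(\frac12\arg z)}{\max(1,|z|)},\qquad 0<\arg z<2\pi .
\end{equation}
By (\ref{eq:Psi}), off the real axis,
\begin{eqnarray*}
 D\phi/\phi&\to&\xi=H_k(-z)-H_{k-1}(z),\\
 D\phi^*/\phi^*&\to&\xi^*=H_{k+1}(z)-H_k(-z)+\delta_{k,1}z^{1/r}.
\end{eqnarray*}
The sum $\xi+\xi^*$ is analytic in $\Omega$. Put
$\Delta=\xi^*-\xi=U_k(z)-2H_k(-z)$.

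Call $(\chi,\chi^*)$ a {\it pair} if $\chi$ is analytic across $(0,\infty)$
and $\chi^*$ has the jump $2\pi\ii\chi$ there. Then $(\phi,\phi^*)$ and
$(\widetilde\phi,\widetilde\phi^*)$ are pairs, and $D$ maps pairs to pairs.
For two pairs, $\chi_1\chi_2^*-\chi_1^*\chi_2$ has no jump. By (\ref{eq:Psi}),
$\phi\phi^*/g_N$ is analytic and zero-free across $(0,\infty)$. Therefore
\begin{equation} \label{eq:bracket}
 g_N\Bigl(\frac{\chi_1}{\phi}\frac{\chi_2^*}{\phi^*}
 -\frac{\chi_1^*}{\phi^*}\frac{\chi_2}{\phi}\Bigr)
\end{equation}
is analytic across $(0,\infty)$. Take $(\chi_1,\chi_2)=(\phi,D\phi)$ and
$(D\phi,D^2\phi)$. All factors are locally $O(|\Im z|^{-2})$, uniformly in
$N$. By $(\ast)$ and Vitali's theorem the expressions converge locally
uniformly in $\Omega$. So their limits $A=g\Delta$ and $A\xi\xi^*$ are
analytic in $\Omega$.

We claim that $A<0$ on $(0,\infty)$. The quotient $\phi^*/\phi$ is a constant
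times $g_N/(R_k^2W_k)$, so the first of the two expressions equals
\begin{equation} \label{eq:ladder}
 Dg_N+\Bigl(U_{k,N}-2\frac{DR_k}{R_k}\Bigr)g_N
 =-\int\frac{U_{k,N}(x)-U_{k,N}(z)}{x-z}\,(1+x)\,d\varpi_N(x).
\end{equation}
To verify (\ref{eq:ladder}), integrate by parts to get
$D[G_k(-z)]=\int D(R_k^2W_k)\,dx/(x-z)$. The boundary terms vanish by Lemmas
\ref{lem:orth} and \ref{lem:zeros}. Then use orthogonality in the form
$\int(DR_k)R_kW_k\,dx/(x-z)=G_k(-z)\,DR_k(z)/R_k(z)$.
Now fix $z>0$. For large $N$ the integrand in (\ref{eq:ladder}) has a positive
lower bound independent of $x$ and $N$. For $z/2\le x\le2z$ this follows from
$U_{k,N}'\to U_k'>0$, and for the other $x$ from the monotonicity of $U_{k,N}$
up to $O(1/N)$. This proves the claim.

Consequently $\xi\xi^*$, $\Delta^2=(\xi+\xi^*)^2-4\xi\xi^*$ and
$g^{-2}=\Delta^2/A^2$ are analytic across $(0,\infty)$. By (\ref{eq:glow}) and
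$(\ast)$, $g^{-2}$ is analytic and $O(1+|z|^2)$ in $\mathbb C\setminus\{0\}$.
It is therefore a polynomial of degree at most two, with all its zeros in
$[0,\infty)$.

Suppose that it does not vanish at $0$. Then $\Delta=A/g$ is analytic and
negative on some $(0,\varepsilon)$, so $\mu_k([0,\varepsilon))=0$. But then
$H_k(-x)\le0$ and $\Delta(x)\ge0$ on this interval, a contradiction. If the
zero at $0$ were double, $\Delta$ would be analytic across $(0,\infty)$ and
$\mu_k$ would vanish, whereas its mass is $T_k>0$. Hence
\begin{equation} \label{eq:sqrt}
 \Delta(z)=c\,A(z)\sqrt{-z(1-z/\beta_k)},\qquad 0<\beta_k\le\infty .
\end{equation}
Thus the support of $\mu_k$ is the closure of $(0,\beta_k)$, and $\xi$ and
$\xi^*$ are continuations of each other through $(0,\beta_k)$. Since
$g(-1)=1$, the measure $\mu_k$ determines $g$, so $\widetilde g=g$.

The function $\Delta$ maps the upper half-plane into itself and has argument
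$\pi/2$ on $(0,\beta_k)$. By harmonic measure,
$\liminf_{y\downarrow0}\arg\Delta(\ii y)\ge\pi/4$. Since
$\Delta(\ii y)\to\mu_{k+1}(\{0\})$, this mass is zero, and the induction is
complete.

We note two consequences. If $k\ge2$ and $\beta_k<\infty$, then $\Delta$
increases strictly from $0$ to $t_{k-1}-t_k$ on $(\beta_k,\infty)$. So by Step
1, {\it the zeros of $R_k$ are bounded whenever $\beta_k<\infty$}. If
$\varrho<r$, then $U_{\varrho+1}>0$ and $\deg R_{\varrho+1}=o(N)$. So
(\ref{eq:bound}), with $\Lambda=2$ and arbitrary $x_0$, shows that {\it all
zeros of $R_{\varrho+1}$ tend to $0$}.

\medskip
{\it Step 3: the Riemann surface.}
Take sheets $0,\ldots,\varrho$, and glue sheet $k-1$ crosswise to sheet $k$
along $(-1)^{k-1}[0,\beta_k]$. All sheets meet at one point over $0$. Each $k$
adds one more unit of ramification, over $(-1)^{k-1}\beta_k$, which may be
$\infty$. The compact surface $\mathcal R$ therefore has genus zero. Let
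$\infty_k$ be the point at infinity of sheet $k$; it equals $\infty_{k-1}$
when $\beta_k=\infty$. Let $u$ map $\mathcal R$ conformally onto the sphere,
with $u(0)=0$ and $u=z+O(1)$ at $\infty_0$. Put $p_k=u(\infty_k)$ for
$1\le k\le\varrho$ and $p_k=0$ for $k>\varrho$. Comparing divisors gives
(\ref{eq:zu}).

The map $u$ commutes with conjugation and sends the negative axis of sheet $0$
onto $(-\infty,0)$. So $p_k>0$ for $k\le\varrho$. Sheet $0$ is mapped onto the
exterior of a Jordan curve $\mathcal C$, which we orient positively. This
curve meets the real axis only at $0$ and $u(\beta_1)$, non-tangentially, and
it encloses $p_1,\ldots,p_\varrho$.

On sheet $k$ define $\eta=H_{k+1}(-y)-H_k(y)$, where $y=(-1)^kz$. By Step 2,
$\eta$ is an analytic function of $u$ off $\mathcal C$ and the $p_k$. On
$\mathcal C$ its outer value exceeds its inner value by $z^{1/r}$. We claim
that
\begin{equation} \label{eq:eta}
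 \eta=\frac1{2\pi\ii}\oint_{\mathcal C}z(v)^{1/r}
 \Bigl(\frac1v-\frac1{v-u}\Bigr)dv .
\end{equation}
The right side has the same jump. It is bounded and tends to $0$ at $u=0$,
because the density is H\"older continuous and vanishes there. Since
$|\eta|\le C|z|/|\Im z|$, the isolated singularities of the difference are
removable by $(\ast)$. The difference is thus constant, and letting $z$ tend
to $0$ along the negative axis of sheet $0$ shows that it is zero.

Put $X=\sum p_jY_j$. We use the classical identity
$\mathbb E(v-X)^{-1}=\prod_{j=1}^r(v-p_j)^{-1/r}$ (see Carlson
\cite[\S6.6]{carlson}), differentiated with respect to $p_k$. Since
$\eta(\infty_k)=T_{k+1}-T_k=-t_k$, we get for $1\le k\le\varrho$
\[ t_k=\frac1{2\pi\ii}\oint_{\mathcal C}\frac{p_k\,z(v)^{1/r}}{v(v-p_k)}\,dv
 =\mathbb E\Bigl[\frac{rp_kY_k}{2\pi\ii}\oint_{\mathcal C}
 \frac{v^{1/r}\,dv}{(v-X)^2}\Bigr]=\mathbb E\bigl[p_kY_kX^{1/r-1}\bigr]. \]
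Fubini's theorem applies because $p_kY_k\le X$ and $|v-X|\ge c(|v|+X)$ on
$\mathcal C$. This proves (\ref{eq:tp}). From $\eta(\infty_0)=1$ we also get
\begin{equation} \label{eq:period}
 \oint_{\mathcal C}z(v)^{1/r}\,\frac{dv}v=2\pi\ii .
\end{equation}

{\it Step 4: the ratios.}
Normalize $\widetilde R_k/R_k$ to have the value one at $-1$. By interlacing,
its logarithm is $\int_0^\infty\epsilon(x)(\frac1{x-z}-\frac1{x+1})\,dx$ with
$|\epsilon|\le1$. So it converges off $[0,\infty)$ to a zero-free function
$F_k$. The normalized ratios and their reciprocals are bounded by
\begin{equation} \label{eq:Fbound}
 C\bigl((1+|z|)^2/|\Im z|\bigr)^c .
\end{equation}
We have $F_0=1$, and $F_{\varrho+1}(z)$ is $1$ or $-z$ by the end of Step 2.

Fix $1\le k\le\varrho$. By (\ref{eq:Psi}) and $\widetilde g=g$, we can
multiply the pair $(\widetilde\phi,\widetilde\phi^*)$ by a constant depending
on $N$ so that
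\[ \frac{\widetilde\phi}{\phi}\to f=c\,\frac{F_k(z)}{F_{k-1}(-z)},\qquad
 \frac{\widetilde\phi^*}{\phi^*}\to f^*=c^*\frac{F_{k+1}(-z)}{F_k(z)},\qquad
 \max(|c|,|c^*|)=1 . \]
Use (\ref{eq:bracket}) for $(\phi,\widetilde\phi)$ and
$(\widetilde\phi,D\phi)$. The bounds needed in $(\ast)$ come from
(\ref{eq:glow}) and (\ref{eq:Fbound}). Dividing the limits by $A$, we see that
$B_1=(f^*-f)/\Delta$ and $B_0=(f\xi^*-f^*\xi)/\Delta$ are analytic across
$(0,\infty)$. Moreover
\[ f=B_0+B_1\xi,\qquad f^*=B_0+B_1\xi^* . \]
By (\ref{eq:sqrt}), $f$ and $f^*$ continue each other through $(0,\beta_k)$,
are bounded near a finite $\beta_k$, and are analytic beyond it. In particular
$cc^*\ne0$. Exchanging the roles of $P_{\n}$ and $\widetilde P$ gives the same
properties for $1/f$ and $1/f^*$.

Hence there are constants $c_k\ne0$ such that the function $F$ given on sheet
$k$ by $c_kF_{k+1}(y)/F_k(-y)$, $y=(-1)^kz$, is analytic and zero-free on the
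part of $\mathcal R$ over $\mathbb C\setminus\{0\}$. By (\ref{eq:Fbound}) and
$(\ast)$ it is meromorphic on $\mathcal R$. It has a simple pole at
$\infty_0$. Let $k,\ldots,l$ be the sheets that meet at another point over
$\infty$. The product of the values of $F$ on these sheets is a constant times
$F_{l+1}(\pm z)/F_k(\pm z)$. The polynomials of levels $k$ and $l+1$ have
bounded zeros by Step 2. So the order of $F$ at this point is
\[ (\widetilde N_k-N_k)-(\widetilde N_{l+1}-N_{l+1}), \]
which is one if $k\le\kappa\le l$ and zero otherwise. The orders add up to
zero, so the order at $0$ is zero if $\kappa\le\varrho$ and one if
$\kappa>\varrho$. In both cases $F$ is a constant times $u-p_\kappa$.

The left side of (\ref{eq:ratio}) has bounded, interlacing zeros and poles, so
it is $z+O(1)$ at infinity uniformly in $N$. This fixes the constant and
proves (\ref{eq:ratio}).

Finally, divide (\ref{eq:rec}) by $P_{\n}$ and apply (\ref{eq:ratio}) to each
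sequence $\n(k)$. The limit functions $\prod_{i=1}^k(u-p_{j_i})^{-1}$ are
linearly independent, so $\gamma_k/N^{r(k+1)}$ has a limit $\gamma_k^\infty$.
As $p_j=0$ for $j\notin\{j_1,\ldots,j_q\}$, we obtain
\[ u^{q+1}=\prod_{i=0}^q(u-p_{j_i})
 +\sum_{k=0}^q\gamma_k^\infty\prod_{i=k+1}^q(u-p_{j_i}). \]
This is Newton's interpolation formula. So $\gamma_k^\infty$ is the divided
difference of $u^{q+1}$ at $p_{j_k},\ldots,p_{j_q}$, which is
(\ref{eq:limit}). \qed

\section{Rational recurrence coefficients}

The tableau sums in (\ref{eq:gamma}) become longer as $\n$ moves away from the
diagonal. One may hope to replace them by rational expressions in the degree,
as on the step-line. We determine when this is possible.

\begin{theorem} \label{thm:rational}
Let $\n=\n_0+l\vec v$, with $\n_0,\vec v\in\mathbb N^r$ and $\vec v\ne0$, and
fix $j_0,\ldots,j_q$ for large $l$. If $v_1=\cdots=v_r$, then for large $l$
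every $\gamma_k$ is a rational function of $l,a_1,\ldots,a_r$. Otherwise, for
every choice of $a_1\ge\cdots\ge a_r>0$, at least one $\gamma_k$ is not
algebraic in $l$: no nonzero polynomial $\Pi$ satisfies $\Pi(l,\gamma_k)=0$
for all large $l$.
\end{theorem}
The second case includes Prudnikov's orthogonal polynomials. We use the
analytic subgroup theorem of W\"ustholz \cite{wust}, applied to periods of
curves in the usual way (see \cite{hw}). It states the following. Let
$\mathcal G$ be a connected commutative algebraic group over
$\overline{\mathbb Q}$, and let $\mathcal V$ be a subspace of its complex Lie
algebra defined over $\overline{\mathbb Q}$. If $\mathbf u\in\mathcal V$ and
$\exp\mathbf u$ is an algebraic point, then there is a connected algebraic
subgroup $\mathcal H$ with
$\mathbf u\in\mathrm{Lie}\,\mathcal H\subset\mathcal V$.

{\bf Proof:}
We have $J(\n+(1,\ldots,1))=\{1,\ldots,r\}\cup(J(\n)+r)$. So in the first case
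the partitions in (\ref{eq:gamma}) do not depend on $l$. Put $m=lv_1-2$. In
each tableau sum, $x_i=i-1$ for $i\le rm$. The remaining arguments are fixed
in number and affine in $l$. Write each entry that is at most $rm$ as $rb+i$,
with $1\le i\le r$ and $0\le b<m$. Group the tableaux by the residues $i$, by
the pattern of equalities and inequalities among the quotients $b$, and by the
excess over $rm$ of the other entries. There are finitely many groups. Each
contributes the sum, over $0\le b_1<\cdots<b_s<m$, of a polynomial in the
$b_i$, $m$ and the parameters. Such a sum is a polynomial in $m$ and the
parameters, which proves the first statement.

In the second case, suppose that $\Pi_k(l,\gamma_k)=0$ for all $k$ and all
large $l$, with $\Pi_k\ne0$. By (\ref{eq:gamma}), each $\gamma_k$ is a
quotient of polynomials over $\mathbb Q$ in the parameters, with a denominator
that is positive for all admissible parameters. By linear algebra we may take
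the coefficients of $\Pi_k$ in $\mathbb Q[a_1,\ldots,a_r]$. The ideal of
polynomial relations over $\mathbb Q$ among the $a_j$ is finitely generated,
and the real algebraic numbers form a real closed field. Hence there are
algebraic admissible parameters that satisfy all these relations and keep each
$\Pi_k$ nonzero. So we may assume that the $\Pi_k$ have algebraic
coefficients.

Taking the dominant terms as $l\to\infty$ shows that the limits
(\ref{eq:limit}) are algebraic. Then $p_{j_q},\ldots,p_{j_1}$ are successively
algebraic, and the other $p_j$ are zero. By (\ref{eq:tp}) the $p_j$ are not
all equal.

Consider $\omega=y\,du/u$ on the smooth projective model of the curve
$y^r=z(u)$, with $z(u)$ given by (\ref{eq:zu}). Both are defined over
$\overline{\mathbb Q}$. The form $\omega$ is regular over $u=0$, where $y$
vanishes. Its poles lie over the poles of $z(u)$, whose orders are less than
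$r$. So each pole of $\omega$ is fixed by an automorphism $y\mapsto\zeta y$
with $\zeta\ne1$. This automorphism multiplies $\omega$ by $\zeta$, hence all
residues vanish. Therefore $\omega$ is the pull-back of an invariant form
$\omega_0$ on an extension $\mathcal G_0$ of the Jacobian by a vector group,
under a map that is regular off the poles of $\omega$, all defined over
$\overline{\mathbb Q}$. (Take the generalized Jacobian
\cite[Chapter V]{serre} modulo its torus.)

The curve $\mathcal C$ lifts to a path whose end points lie over $u=0$ and are
thus algebraic. By (\ref{eq:period}) this path gives
$\mathbf u_0\in\mathrm{Lie}\,\mathcal G_0$ with $\exp\mathbf u_0$ algebraic
and $\omega_0(\mathbf u_0)=2\pi\ii$. Apply the subgroup theorem to
$\mathcal G=\mathcal G_0\times\mathbb G_m$, to
$\mathbf u=(\mathbf u_0,2\pi\ii)$ and to the kernel $\mathcal V$ of
$\omega_0-dt/t$. The subgroup $\mathcal H$ maps onto $\mathbb G_m$, so it
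contains a nontrivial torus. Since $\mathcal G_0$ contains none, this torus is
$\{0\}\times\mathbb G_m$. But its Lie algebra is not contained in
$\mathcal V$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{alr} A. I. Aptekarev, G. L\'opez Lagomasino, I. A. Rocha,
{\it Ratio asymptotics of Hermite-Pad\'e polynomials for Nikishin systems},
Sb. Math. {\bf 196} (2005), 1089--1107.
\bibitem{carlson} B. C. Carlson, {\it Special Functions of Applied
Mathematics}, Academic Press, 1977.
\bibitem{ci} Y. Chen, M. E. H. Ismail, {\it Ladder operators and differential
equations for orthogonal polynomials}, J. Phys. A {\bf 30} (1997), 7817--7829.
\bibitem{ddt} P. Dorey, C. Dunning, R. Tateo, {\it Differential equations for
general $SU(n)$ Bethe ansatz systems}, J. Phys. A {\bf 33} (2000), 8427--8441.
\bibitem{fhv} G. Filipuk, M. Haneczok, W. Van Assche, {\it Computing
recurrence coefficients of multiple orthogonal polynomials}, arXiv:1406.0364.
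\bibitem{grs} A. A. Gonchar, E. A. Rakhmanov, V. N. Sorokin,
{\it Hermite-Pad\'e approximants for systems of Markov-type functions},
Sb. Math. {\bf 188} (1997), 671--696.
\bibitem{hw} A. Huber, G. W\"ustholz, {\it Transcendence and Linear Relations
of 1-Periods}, Cambridge University Press, 2022.
\bibitem{ismail} M. E. H. Ismail, {\it Bessel functions and the infinite
divisibility of the Student $t$-distribution}, Ann. Probab. {\bf 5} (1977),
582--585.
\bibitem{kz} A. B. J. Kuijlaars, L. Zhang, {\it Singular values of products of
Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling
limits}, Comm. Math. Phys. {\bf 332} (2014), 759--781.
\bibitem{lima} H. Lima, {\it Multiple orthogonal polynomials associated with
branched continued fractions for ratios of hypergeometric series},
arXiv:2208.03539.
\bibitem{lms} D. S. Lubinsky, H. N. Mhaskar, E. B. Saff, {\it A proof of
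Freud's conjecture for exponential weights}, Constr. Approx. {\bf 4} (1988),
65--83.
\bibitem{luke} Y. L. Luke, {\it The Special Functions and Their
Approximations}, Vol.~I, Academic Press, 1969.
\bibitem{macd} I. G. Macdonald, {\it Schur functions: theme and variations},
S\'em. Lothar. Combin. {\bf 28} (1992), 5--39.
\bibitem{manas} M. Ma\~nas, {\it Hypergeometric mixed-type multiple orthogonal
polynomials}, arXiv:2609.26110.
\bibitem{psz} M. P\'etr\'eolle, A. D. Sokal, B.-X. Zhu, {\it Lattice paths and
branched continued fractions}, Mem. Amer. Math. Soc. {\bf 291} (2023),
no.~1450.
\bibitem{open} A. P. Prudnikov, Problem 9 in: W. Van Assche, {\it Open
problems}, J. Comput. Appl. Math. {\bf 48} (1993), 225--243.
\bibitem{serre} J.-P. Serre, {\it Algebraic Groups and Class Fields},
Springer, 1988.
\bibitem{sokal} A. D. Sokal, {\it Multiple orthogonal polynomials,
$d$-orthogonal polynomials, production matrices, and branched continued
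fractions}, arXiv:2204.11528.
\bibitem{vay} W. Van Assche, S. B. Yakubovich, {\it Multiple orthogonal
polynomials associated with Macdonald functions}, Integral Transform. Spec.
Funct. {\bf 9} (2000), 229--244; arXiv:math/0101188.
\bibitem{wolfs} T. Wolfs, {\it Applications of multiple orthogonal polynomials
with hypergeometric moment generating functions}, arXiv:2401.08312.
\bibitem{wust} G. W\"ustholz, {\it Algebraische Punkte auf analytischen
Untergruppen algebraischer Gruppen}, Ann. of Math. {\bf 129} (1989), 501--517.
\bibitem{yak} S. Yakubovich, {\it Orthogonal polynomials with
ultra-exponential weight functions: an explicit solution to the
Ditkin-Prudnikov problem}, Constr. Approx. {\bf 53} (2021), 1--38.
\end{thebibliography}

\end{document}
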